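# Weight Decay Measures Circuit Depth: Representation Costs and Learnability for Deep Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the representation cost of deep ReLU networks with weight decay in terms of Boolean circuits. For a Boolean function, the least sum of squared weights over all depths and widths lies, up to absolute constants, between the circuit depth of the function and its square. It agrees up to a logarithmic factor with an explicit complexity measure for threshold circuits. The analogous quantity for the path norm is equivalent to circuit depth. The main step shows that a function of quasi-norm $B$ in the depth-$L$ native space on $[0,1]^d$ can be evaluated to accuracy $\varepsilon$ by a Boolean circuit of depth $O(\log(Bd/\varepsilon))$, however large $L$ is. As a consequence, minimum-cost interpolation learns a Boolean target from quasi-polynomially many samples if and only if the target has polylogarithmic circuit depth. From polynomially many samples it learns nothing outside $\mathsf{NC}^1$, at any network depth.

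**Keywords:** representation costs; weight decay; native spaces; circuit depth; sample complexity

**2020 Mathematics Subject Classification:** Primary 68T07, 68Q06; Secondary 41A46, 46A16, 68Q32.

## 1 Introduction

An overparameterized neural network can fit its data in many ways, and the regularizer decides which fit is returned. The *representation cost* records this preference. It assigns to each function the least value of the regularizer among the parameters that realize it. For shallow ReLU networks with weight decay, this cost is a total variation in the Radon domain [18, 20]. For deeper networks, Ongie and Parhi [17] constructed the associated native spaces and proved that they are quasi-Banach. They identify a more explicit description of these spaces as a principal open problem. They also ask how the cost behaves on compositional functions and what it implies for approximation and estimation.

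One might expect small weights to correspond to short programs, and results of this kind hold for modified architectures and costs [14, 15]. In this paper, we show that for the usual architecture, with real weights and the usual weight decay, the relevant resource is *parallel time*. A function is cheap when it has a shallow Boolean circuit and expensive when it does not, even if it has a very small circuit. Adding layers to the network does not change this.

### 1.1 Overview and Goals

Let $\mathcal X\subset\mathbb R^d$ be compact. A depth-$L$ network is a scalar-valued function
$$f_\theta=a_L\circ\sigma\circ a_{L-1}\circ\cdots\circ\sigma\circ a_1,$$
where $\sigma$ is the entrywise ReLU and $a_\ell$ is affine with linear part $W_\ell$. Widths are arbitrary and biases are not penalized. By [17, Corollary 4.5 and Lemma 9.1], the representation cost of weight decay is
$$R_L(f)=\lim_{\varepsilon\to0^+}\inf\Big\{\frac1L\sum_{\ell=1}^L\|W_\ell\|_F^2:\ \sup_{\mathcal X}|f-f_\theta|<\varepsilon\Big\},\tag{1.1}$$
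and the native space is $\mathcal F_L=\{R_L<\infty\}$. We put
$$|f|_L=R_L(f)^{L/2},\qquad |f|_*=\inf_{L\ge2}|f|_L,\qquad T(f)=\inf_{L\ge2}L\,R_L(f).$$
Thus $|\cdot|_L$ is the quasi-seminorm of $\mathcal F_L$, and $T(f)$ is the least sum of squared weights needed to represent $f$ at any depth. We also use the *path norm* $\pi(\theta)=|W_L|\cdots|W_1|\mathbf 1$, with absolute values taken entrywise.

We compare these quantities with two combinatorial measures of a function $f:\{0,1\}^d\to\{0,1\}$. The first is the *circuit depth* $D(f)$, the least depth of a circuit of two-input Boolean gates that computes $f$.

The second concerns *threshold circuits*, which we always take to be layered. Each gate receives wires from the preceding layer, with parallel wires allowed. It tests whether a sum of the incoming bits, with signs $\pm1$, reaches an integer threshold. Label the wires entering each layer by distinct positive integers. A directed path with labels $i_1,\dots,i_r$ has an *address* of length $\sum_s\log(2i_s)$, roughly the number of bits needed to write down its labels. The *address length* of the circuit is the largest such length, and $A(f)$ is its minimum over all labeled circuits that compute $f$. For example, a circuit with $s_\ell$ wires entering layer $\ell$ gives $A(f)\le\sum_\ell\log(2s_\ell)$.

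Throughout, $\log=\log_2$, and all constants implicit in $\lesssim$, $\asymp$, and $O(\cdot)$ are absolute.

**Theorem 1.1.** *Let $\mathcal X=\{0,1\}^d$ and let $f:\mathcal X\to\{0,1\}$ be nonconstant. Then the following hold.*

(i) $\;1+D(f)\ \lesssim\ 1+\log|f|_*\ \le\ T(f)\ \lesssim\ (1+D(f))^2$.

(ii) $\;T(f)\ \lesssim\ A(f)\ \lesssim\ T(f)\log T(f)$.

(iii) $\;\inf\{L+\log\pi(\theta):\ \theta\text{ has depth }L\ge2,\ f_\theta=f\text{ on }\mathcal X\}\ \asymp\ 1+D(f)$.

The lower bound in (i) is sharp at both ends of the scale. Parity and majority have two-layer threshold circuits with $O(d^2)$ wires, so for them $T\asymp D\asymp\log d$. Every function has such a circuit with $2^{O(d)}$ wires, so $T\asymp D\asymp d$ for almost all functions. Theorem 4.6 gives the counterpart of (i) for Lipschitz functions on $[0,1]^d$, and Theorem 5.1 gives the consequence for learning.

The difficulty in (i) is the lower bound. A direct simulation of a network of quasi-norm $B$ spends about $\log(Bd/\varepsilon)$ levels of Boolean gates on *each* layer. Moreover, a bound on $B$ places no limit on the number of layers. We show that only logarithmically many layers matter, and that the precision has to be paid for only once.

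### 1.2 Roadmap

Section 2 fixes normalizations. Section 3 proves two structural lemmas about networks. Section 4 translates between networks and circuits and proves Theorem 1.1, except for the upper bound in (ii), which is in Appendix A. Section 5 treats estimation and approximation and compares the results with earlier work.

## 2 Preliminaries

### 2.1 Representation Costs and Normalized Networks

Besides (1.1), we use one result of [17], namely Theorem 9.6 and its proof, with an indicator function as the loss. It says that minimum-cost interpolants of finite data exist. It also says that if $\mathcal X$ has $N$ points, then every $f$ on $\mathcal X$ is realized by a depth-$L$ network of cost exactly $R_L(f)$ whose hidden widths are at most $N^2$. We call this the *representer theorem*.

**Lemma 2.1.**

(i) *The quantity $|f|_L$ is given by the right side of (1.1) with $\prod_\ell\|W_\ell\|_F$ as the cost. Moreover, $|f|_{L+1}\le|f|_L$.*

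(ii) *If $1\le|f|_L<\infty$, then $LR_L(f)\ge L+2\ln|f|_L$ and $T(f)\le e\max\{L,\lceil2\ln|f|_L\rceil\}$.*

(iii) *If a Boolean function $f$ depends on $n$ of its variables, then $|f|_*\ge\sqrt n$, and $\pi(\theta)\ge n$ whenever $f_\theta=f$.*

*Proof.* (i) After adjusting the biases, we may multiply the layers by positive numbers with product one without changing the function. The first claim follows from the AM–GM inequality. For the second, append the layer $t\mapsto\sigma(t+c)-c$, with $c$ so large that it is the identity on $f_\theta(\mathcal X)$.

(ii) The first claim is $e^u\ge1+u$. For the second, let $L'$ be the stated maximum. Then $R_{L'}(f)\le|f|_L^{2/L'}\le e$.

(iii) Flipping $x_i$ changes $f_\theta$ by at most $\|W_1e_i\|_2\prod_{\ell>1}\|W_\ell\|_F$, and also by at most $|W_L|\cdots|W_1|e_i$. Sum the square of the first bound, or the second bound itself, over the relevant variables. ∎

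Discarding irrelevant variables changes none of the quantities in Theorem 1.1. When proving that theorem, we therefore assume $n=d$.

Subtracting from each neuron its value at $x=0$ puts a network in *centered form*:
$$h_0=x,\qquad h_\ell=\phi_\ell(W_\ell h_{\ell-1}),\qquad h_L=f_\theta(x)-f_\theta(0).$$
Here $\phi_L$ is the identity. For $\ell<L$, the map $\phi_\ell$ acts on each coordinate as $t\mapsto\sigma(t+c)-\sigma(c)$, for an *offset* $c$ depending on the neuron. These maps are $1$-Lipschitz and fix $0$.

A centered network is *Frobenius-normalized* if $\|W_\ell\|_F\le1$ for all $\ell$. It is *row-normalized* if every row of every $W_\ell$ has $\ell^1$-norm at most one. If $\prod_\ell\|W_\ell\|_F\le B$, then by homogeneity $f_\theta-f_\theta(0)$ is $B$ times the output of a Frobenius-normalized network. On a bounded set, such a network can be lengthened at will, as in Lemma 2.1(i).

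### 2.2 Circuits and Formulas

All circuits and circuit classes are nonuniform. Numbers are encoded in binary fixed-point notation, with two's complement for signs. For $q\ge0$, let $\Gamma_q=\{0,2^{-q},2\cdot2^{-q},\dots,1\}^d$. In particular, $\Gamma_0$ is the Boolean cube.

A *ReLU formula* is a tree whose leaves are inputs or constants in $[0,1]$ and whose other nodes compute $u+w$, $-u$, $u/2$, or $\sigma(u)$ from their children. Its *height* is the length of its longest branch. Note that $\max\{u,w\}=u+\sigma(w-u)$. Hence taking the maximum, minimum, or average of $2^k$ formulas adds $O(k)$ to the height, as does multiplication by $2^k$. A constant of modulus at most $2^k$ has a formula of height at most $k+1$.

## 3 Bottlenecks and Multilevel Sampling

In this section, we prove two lemmas. The first controls the depth of a network of bounded cost, and the second controls its width.

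### 3.1 The Bottleneck Lemma

A matrix of Frobenius norm at most one contracts all but one direction by a factor of at least $\sqrt2$. The next lemma uses this to replace everything after the $k$th layer by a table with $2^k$ entries.

**Lemma 3.1.** *Let $g$ be the output of a Frobenius-normalized network of depth $L>k\ge1$. Let $\Omega$ be a nonempty set of inputs of diameter at most $\Delta$, and put $\delta=2^{-k/2}\Delta$. For $\ell\le k$, let $v_\ell$ be a leading unit right singular vector of $W_\ell$, and set $y_\ell(x)=\langle v_\ell,h_{\ell-1}(x)\rangle$. Then there is a set $\Xi\subset\Omega$ of at most $2^k$ points such that the function*
$$\Phi(u)=\min_{\xi\in\Xi}\big\{g(\xi)+\rho(u-y(\xi))\big\},\qquad\rho(u)=\max_{\ell\le k}2^{-\lfloor(k-\ell)/2\rfloor}|u_\ell|,$$
*satisfies $|\Phi(y(x))-g(x)|\le2\delta$ for all $x\in\Omega$. Moreover, $\Phi$ is $1$-Lipschitz for the $\ell^\infty$-norm.*

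*Proof.* Let $s_1\ge s_2$ be the two largest singular values of $W_\ell$, padded with zero if necessary. For every vector $u$,
$$\|W_\ell u\|_2^2\le(s_1^2-s_2^2)\langle v_\ell,u\rangle^2+2s_2^2\cdot\tfrac12\|u\|_2^2\le\max\big\{\langle v_\ell,u\rangle^2,\tfrac12\|u\|_2^2\big\},$$
because $s_1^2+s_2^2\le1$. Therefore
$$\|h_\ell(x)-h_\ell(x')\|_2\le\max\big\{|y_\ell(x)-y_\ell(x')|,\ 2^{-1/2}\|h_{\ell-1}(x)-h_{\ell-1}(x')\|_2\big\}.\tag{3.1}$$
The layers after the $k$th are $1$-Lipschitz, so iterating (3.1) gives
$$|g(x)-g(x')|\le\max\{\delta,\ \rho(y(x)-y(x'))\},\qquad x,x'\in\Omega.\tag{3.2}$$

We now build nested partitions of $\Omega$, starting from the trivial one. The $\ell$th partition has at most $2^\ell$ cells, and the image of each cell under $h_\ell$ has diameter at most $2^{-\ell/2}\Delta$. On a cell of the $(\ell-1)$st partition, $y_\ell$ takes values in an interval of length $2^{-(\ell-1)/2}\Delta$. Split the cell by bisecting this interval. On each part, $y_\ell$ oscillates by at most $2^{-(\ell+1)/2}\Delta$, and (3.1) gives the required diameter.

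Let $\Xi$ contain one point of each nonempty cell of the $k$th partition. If $x$ and $\xi$ share a cell, then $\rho(y(x)-y(\xi))\le\delta$. Hence $\Phi(y(x))\le g(\xi)+\delta\le g(x)+2\delta$ by (3.2). Applying (3.2) to every $\xi\in\Xi$ gives $\Phi(y(x))\ge g(x)-\delta$. The last claim holds because $\rho$ is a norm bounded by the $\ell^\infty$-norm. ∎

### 3.2 The Multilevel Sampling Lemma

We use two unbiased random sparsifications $\widehat W$ of a matrix $W$, each with an associated norm on random vectors $U$.

* *Row sampling*, for row-normalized networks. Row $i$ of $\widehat W$ equals $\operatorname{sgn}(W_{ij})e_j^{\mathsf T}$ with probability $|W_{ij}|$, and is zero with the remaining probability. We set $\|U\|_\diamond=\max_i(\mathbb EU_i^2)^{1/2}$.
* *Column sampling*, for Frobenius-normalized networks. If $W$ has $K$ columns, fix a probability vector with $\gamma_j\ge\frac12\max\{\|We_j\|_2^2,1/K\}$. Then $\widehat W=\gamma_j^{-1}We_je_j^{\mathsf T}$ with probability $\gamma_j$. We set $\|U\|_\diamond=(\mathbb E\|U\|_2^2)^{1/2}$.

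In both cases, $W_\ell$ and $\phi_\ell$ are $1$-Lipschitz for $\|\cdot\|_\diamond$. If $U$ is independent of $\widehat W$, then in the two cases, respectively,
$$\mathbb E(\widehat WU)_i^2=\sum_j|W_{ij}|\,\mathbb EU_j^2,\qquad\mathbb E\|\widehat WU\|_2^2=\sum_j\gamma_j^{-1}\|We_j\|_2^2\,\mathbb EU_j^2 .$$
Both sums are at most $2\|U\|_\diamond^2$. By conditioning on $U$, the average $\overline W$ of $M$ independent copies of $\widehat W$ satisfies
$$\|(\overline W-W)U\|_\diamond\le\sqrt{2/M}\,\|U\|_\diamond.\tag{3.3}$$

Fix positive integers $J$ and $M_0,\dots,M_{J-1}$. For $1\le k\le m\le J$, let $\overline W_\ell^{m,k}$ be an average of $M_{m-k}$ samples of $W_\ell$, with all samples independent. Set $H_\ell^0=0$ for all $\ell$, and for $m\ge1$ define
$$H_0^m=x,\qquad H_\ell^m=\phi_\ell\Big(\sum_{k=1}^m\overline W_\ell^{m,k}\big(H_{\ell-1}^k-H_{\ell-1}^{k-1}\big)\Big).\tag{3.4}$$
The superscript is a level of precision. A term that uses many samples needs only coarse approximations of the previous layer.

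**Lemma 3.2.** *For either sampling rule and every input $x$,*
$$\|H_L^J-h_L\|_\diamond\le\kappa^L2^{-J}\|x\|_\diamond,\qquad\kappa=1+5\sum_{j=0}^{J-1}2^jM_j^{-1/2}.$$
*In particular, $\kappa\le11$ when $M_j=16^j$.*

*Proof.* Put $\epsilon_\ell=\max_{0\le m\le J}2^m\|H_\ell^m-h_\ell\|_\diamond$. Then $\epsilon_0=\|x\|_\diamond$ and $\|H_{\ell-1}^k-H_{\ell-1}^{k-1}\|_\diamond\le3\cdot2^{-k}\epsilon_{\ell-1}$. By telescoping, the argument of $\phi_\ell$ in (3.4) differs from $W_\ell h_{\ell-1}$ by
$$W_\ell(H_{\ell-1}^m-h_{\ell-1})+\sum_{k=1}^m(\overline W_\ell^{m,k}-W_\ell)(H_{\ell-1}^k-H_{\ell-1}^{k-1}).$$
This also holds for $m=0$, with empty sums. By (3.3) and $3\sqrt2<5$, this difference has norm at most $\kappa2^{-m}\epsilon_{\ell-1}$. Hence $\epsilon_\ell\le\kappa\epsilon_{\ell-1}$. ∎

## 4 Native Spaces and Circuit Depth

We now convert networks into formulas and formulas into Boolean circuits. We then prove the converse statements.

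### 4.1 From Networks to Circuits

**Lemma 4.1.** *Let $b,p\ge0$ be integers, let $\theta$ have depth $L\ge1$ and $\pi(\theta)\le2^b$, and let $\Omega\subset[0,1]^d$ be finite and nonempty. Then $f_\theta-f_\theta(0)$ is within $2^{-p}$ on $\Omega$ of a ReLU formula of height $O(L+b+p+\log\log(4|\Omega|))$.*

*Proof.* Center the network and put $\pi_\ell=|W_\ell|\cdots|W_1|\mathbf 1$. Hidden neurons with $\pi_{\ell,i}=0$ vanish identically and can be deleted. Divide every other hidden neuron by $\pi_{\ell,i}$, and divide the output by $2^b$. The result is a row-normalized network $g$, which we must approximate to within $\eta=2^{-p-b}$. Its preactivations lie in $[-1,1]$ on $[0,1]^d$. Projecting each offset onto $[-1,1]$ therefore leaves $g$ unchanged there.

Apply Lemma 3.2 with row sampling, $M_j=16^j$, and $J=4L+p+b+1$. At each $x\in\Omega$, the root-mean-square error of $H_L^J$ is at most $\eta/2$.

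We claim that, for every outcome, each coordinate of $H_\ell^m$ has a formula of height at most $7\ell+9m$. This is clear if $\ell=0$ or $m=0$. Otherwise, consider one coordinate $S_k$ of the $k$th summand in (3.4). It is an average of $2^{4(m-k)}$ terms, each zero or of the form $\pm(H_{\ell-1,j}^k-H_{\ell-1,j}^{k-1})$. By induction, its height is at most $7(\ell-1)+9k+3+8(m-k)$. Add the summands in the order $((S_1+S_2)+\cdots)+S_m$. Then $S_k$ passes through at most $m-k+1$ additions, and $\phi_\ell$ adds three more nodes. This proves the claim.

Clip $H_L^J$ to $[-1,1]$, which does not increase its error. The mean of the clipped formula is within $\eta/2$ of $g(x)$. By Hoeffding's inequality, the average of $M$ independent copies deviates from this mean by more than $\eta/2$ with probability at most $2e^{-M\eta^2/8}$. Let $M$ be the least power of two exceeding $8\eta^{-2}\ln(2|\Omega|)$. Then some outcome is within $\eta$ of $g$ on all of $\Omega$. Multiplying it by $2^b$ completes the proof. ∎

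Evaluating a formula node by node would cost more than constant depth per node. The next lemma avoids this by producing the most significant digits first, so that different nodes work simultaneously. This is the method of on-line signed-digit arithmetic [1, 21].

**Lemma 4.2.** *Let $F$ be a ReLU formula of height $t$, and let $p,q\ge0$. There is a circuit of depth $O(t+p+1)$, with $O(t+p+1)$ output digits, that computes $F$ on $\Gamma_q$ to within $2^{-p}$.*

*Proof.* For each node with value $v$ and each $j\in\mathbb Z$, define an integer $v_j$ as follows.

| node | leaf | $-u$ | $u/2$ | $\sigma(u)$ | $u+w$ |
|---|---|---|---|---|---|
| $v_j$ | $\lfloor2^jv\rfloor$ | $-u_j$ | $u_{j-1}$ | $\sigma(u_j)$ | $\lfloor(u_{j+2}+w_{j+2}+2)/4\rfloor$ |

By induction on the height $h$ of the node, $|v_j-2^jv|\le1$, and $v_j=0$ for $j<-2h$. The *digit* $v_j-2v_{j-1}$ therefore lies in $\{-3,\dots,3\}$. Let the *state* $(v,j)$ consist of the residue of $v_j$ modulo $32$ and the value of $v_j$ clipped to $[-3,3]$. A state occupies a bounded number of bits.

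The digit and the state $(v,j-1)$ determine the state $(v,j)$. This is clear for the residue. It holds for the clipped value because $v_{j-1}\ge3$ implies $v_j\ge3$, and $v_{j-1}\le-3$ implies $v_j\le-3$.

At a leaf, the digit is an input bit or a constant. At any other node, the children's states with the indices shown in the table determine $v_j$ modulo $8$. Together with the state $(v,j-1)$, this determines the digit modulo $8$, and hence the digit itself.

Thus each state is computed by a circuit of constant size from input bits and from states with a strictly smaller value of $j+3h$. States with $j+3h<0$ are zero. All digits of the root with $j\le p$ are therefore available in depth $O(t+p+1)$. Finally,
$$F_p=\sum_{j=-2t}^p2^{p-j}(F_j-2F_{j-1}).$$
Write each digit as $\beta_1+2\beta_2-\beta_3-2\beta_4$ with bits $\beta_i$. This expresses $F_p$ as a signed sum of four binary numbers with $O(t+p+1)$ digits, which we add with ordinary carries. The output is $2^{-p}F_p$. ∎

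The following theorem is the core of the paper. Its bound involves neither the depth nor the widths of the network.

**Theorem 4.3.** *Let $b,p,q\ge0$ be integers, let $\Gamma_q\subset\mathcal X\subset[0,1]^d$, and suppose that $|f|_*<2^b$. Then $f-f(0)$ can be computed on $\Gamma_q$ to within $2^{-p}$ by a circuit whose depth and number of output digits are*
$$O\big(b+p+\log(d(q+2))\big).$$

*Proof.* Let $t=b+p+\log(d(q+2))$ and $\eta=2^{-p-b-3}$. By Lemma 2.1(i), there is a network with $\prod_\ell\|W_\ell\|_F\le2^b$ that is within $2^{-p-3}$ of $f$. Write $f_\theta-f_\theta(0)=2^bg$, with $g$ Frobenius-normalized. Put $k=\lceil\log(d/\eta^2)\rceil=O(t)$, and lengthen $g$ so that its depth exceeds $k$.

Lemma 3.1, with $\Omega=\Gamma_q$ and $\Delta=\sqrt d$, gives $|\Phi\circ y-g|\le2\eta$ on $\Gamma_q$. Each $y_\ell$ is a centered network of depth at most $k$ and path norm at most $\sqrt d$. By Lemma 4.1, it is within $\eta$ on $\Gamma_q$ of a formula $\widehat y_\ell$ of height $O(t)$.

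The constants $g(\xi)$ and $y_\ell(\xi)$ have modulus at most $\sqrt d$. Hence $\Phi\circ\widehat y$ is a formula of height $O(t)$, and it is within $3\eta$ of $g$. Evaluate it to within $\eta$ by Lemma 4.2, and shift the binary point by $b$ places. The total error is at most $2^b\cdot4\eta+2\cdot2^{-p-3}<2^{-p}$. ∎

Taking $q=0$ and $p=4$, and comparing the output with a constant, gives the following.

**Corollary 4.4.** *For every $g:\{0,1\}^d\to\mathbb R$ and $a\in\mathbb R$, there is a Boolean function of circuit depth $O(\log(2d)+\log(1+|g|_*))$ that equals $0$ where $g\le a$ and equals $1$ where $g\ge a+1/4$.*

### 4.2 From Circuits to Networks

**Lemma 4.5.** *If a threshold circuit with $L$ layers and address length $A$ computes a nonconstant function $f$, then $L\le A$ and $|f|_{L+1}\le\sqrt2\cdot4^A$.*

*Proof.* Gates without incoming wires are constant and can be absorbed into later thresholds, so we may assume there are none. Every gate is then reached by a path from an input. In particular, $L\le A$.

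For a gate $v$, let $\alpha_v$ be the largest product of squared labels along a path from an input to $v$. For inputs, let $\alpha_v=1$. If $v$ has signed input sum $s$ and threshold $t$, then, since both are integers,
$$v=\sigma(s-t+1)-\sigma(s-t).\tag{4.1}$$
Represent $v$ by these two neurons, each divided by $\alpha_v$. A wire from $u$ to $v$ with label $i$ contributes $\pm\alpha_u/\alpha_v$ to at most four weights, and $\alpha_u/\alpha_v\le i^{-2}$. By the triangle inequality, each of the first $L$ weight matrices has Frobenius norm at most $2\sum_ii^{-2}<4$. The last has norm $\sqrt2\,\alpha_{\rm out}\le\sqrt2\cdot4^{A-L}$. ∎

*Proof of Theorem 1.1.* Write $D=D(f)$. Lemmas 4.5 and 2.1(ii) give $T(f)\lesssim A(f)$. The other inequality in (ii) is proved in Appendix A.

Unfold an optimal Boolean circuit for $f$ into a tree, and pad it to a complete binary tree of depth $D+1$. Every two-input gate is a two-layer threshold circuit with at most three gates, each of fan-in at most two. We obtain a threshold circuit with $2D+2$ layers, fan-in at most two, and at most $2^{D+2}$ wires per layer. Hence $A(f)\le(2D+2)(D+3)$, which proves the last inequality in (i). The middle inequality follows from Lemma 2.1(ii). The first follows from Corollary 4.4 with $g=f$ and $a=0$, because $d\le|f|_*^2$.

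For (iii), apply (4.1) to the same threshold circuit without rescaling. The resulting network has depth $2D+3$, and its rows have $\ell^1$-norm at most $4$. Thus $\pi(\theta)\le4^{2D+3}$. Conversely, if $f_\theta=f$ and $\theta$ has depth $L$, then $d\le\pi(\theta)$ by Lemma 2.1(iii). Lemmas 4.1 and 4.2, with $\Omega=\Gamma_0$ and $p=3$, followed by a comparison, give $D\lesssim L+\log\pi(\theta)$. ∎

We next treat real-valued functions on $\mathcal X=[0,1]^d$. Let $D_q(f)$ be the least depth of a circuit that computes $f$ on $\Gamma_q$ to within $2^{-q}$. Let
$$B_\varepsilon(f)=\inf\{|g|_L:\ L\ge2,\ \sup\nolimits_{\mathcal X}|f-g|\le\varepsilon\}$$
be the smallest radius at which a ball of some native space comes within $\varepsilon$ of $f$.

**Theorem 4.6.** *Let $f:[0,1]^d\to[0,1]$ be $1$-Lipschitz for the $\ell^\infty$-norm, and let $\varepsilon=2^{-q}$ with $q\ge1$. Then*
$$D_q(f)\lesssim\log(1+B_{\varepsilon/2}(f))+\log\frac d\varepsilon\qquad\text{and}\qquad\log(1+B_{5\varepsilon}(f))\lesssim\Big(D_q(f)+\log\frac d\varepsilon\Big)^2 .$$

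*Proof.* For the first inequality, choose $g$ within $\varepsilon/2$ of $f$ with $|g|_*\le1+B_{\varepsilon/2}(f)$. Apply Theorem 4.3 with $p=q+2$, and add a constant within $\varepsilon/4$ of $g(0)$.

For the second, take a circuit of depth $D=D_q(f)$. Keep only $O(q)$ of its output digits, at the price of a further error $\varepsilon$. As in the preceding proof, a ReLU network with $O(D+1)$ layers reproduces these digits on Boolean inputs.

It remains to produce the input bits. Let $\psi(t)=\sigma(t)-\sigma(t-1)$ and $M=d2^q$. For each shift $s\in\{0,\dots,M-1\}$, put
$$u_{ij}=\psi(M2^qx_i-Mj-s),\qquad1\le i\le d,\quad1\le j\le2^q.$$
For fixed $x$ and $i$, the argument of $\psi$ lies in $(0,1)$ for at most one pair $(j,s)$. So, for all but $d$ shifts, $u_{ij}=\mathbf 1[n_i\ge j]$ for integers $n_i\in[0,2^q]$ with $|n_i-2^qx_i|\le2$. Each binary digit of $2^{-q}n_i$ is then a fixed combination of the $u_{ij}$ with coefficients in $\{0,\pm1\}$.

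Feed these combinations into the network above, decode its output linearly, and clip the result with $\psi$. A good shift gives a value within $4\varepsilon$ of $f(x)$, and every shift gives a value in $[0,1]$. The average over all shifts is therefore within $5\varepsilon$ of $f(x)$. This average is a network with $O(D+1)$ layers whose widths and weights are at most $2^{O(D+q+\log d)}$. Lemma 2.1(i) completes the proof. ∎

## 5 Estimation and Approximation with Weight Decay

### 5.1 Sample Complexity

Let $f$ be a nonconstant Boolean function on $\mathcal X=\{0,1\}^d$. Given $x_1,\dots,x_N\in\mathcal X$, a *minimum-cost interpolant* of depth $L$ is a minimizer $\widehat f$ of $R_L$ subject to $\widehat f(x_i)=f(x_i)$ for all $i$. For a distribution $\mu$ on $\mathcal X$, put
$$\operatorname{err}_\mu(\widehat f)=\mu\{x:|\psi(\widehat f(x))-f(x)|\ge1/4\},$$
where $\psi$ again clips to $[0,1]$. Let $N(f)$ be the least $N\ge1$ for which some depth $L$ has the following property. For every $\mu$, with probability at least $1/2$ over $N$ independent samples from $\mu$, every minimum-cost interpolant has error at most $1/4$. The depth may be chosen with full knowledge of the target.

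**Theorem 5.1.**

(i) *For every depth, every set of $N$ training points, and every minimum-cost interpolant $\widehat f$, there is a Boolean function $g$ with $D(g)\lesssim\log(2dN)$ such that $\mu(g\ne f)\le\operatorname{err}_\mu(\widehat f)$ for all $\mu$.*

(ii) *We have*
$$1+D(f)\ \lesssim\ \log(2dN(f))\ \lesssim\ T(f)+\log d\ \lesssim\ (1+D(f))^2+\log d.$$

*Proof.* (i) On the Boolean cube, $\|x-x_i\|_1$ is an affine function of $x$ whose gradient has norm $\sqrt d$. The shallow network $\sum_if(x_i)\,\sigma(1-\|x-x_i\|_1)$, summed over the distinct training points, interpolates the data. Its two weight matrices have norms at most $\sqrt{Nd}$ and $\sqrt N$. By minimality and Lemma 2.1(i), $|\widehat f|_L\le N\sqrt d$. Now apply Corollary 4.4 to $\widehat f$ with $a=1/4$.

(ii) We first prove the middle inequality. Choose $L$ with $|f|_L\le2|f|_*$. Every minimum-cost interpolant satisfies $|\widehat f|_L\le|f|_L$. Corollary 4.4, with $a=0$ and $a=3/4$, gives Boolean functions $g_1,g_2$ of depth at most $t=O(T(f)+\log d)$. Both agree with $f$ on the sample. Wherever both agree with $f$, we have $|\psi(\widehat f)-f|<1/4$.

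There are at most $(16d)^{2^t}$ Boolean functions of depth at most $t$. Except with probability $(16d)^{2^t}e^{-N/8}$, each of them that agrees with the sample differs from $f$ on a set of measure at most $1/8$. Thus $N(f)\le\lceil8(2^t\ln(16d)+1)\rceil$.

For the first inequality, part (i) shows that for every $\mu$, some function of depth $O(\log(2dN(f)))$ agrees with $f$ with $\mu$-probability at least $3/4$. By the minimax theorem, some distribution on such functions is correct at each $x$ with probability at least $3/4$. By Hoeffding's inequality and a union bound, the majority of $O(d)$ suitable draws equals $f$ everywhere (cf. [8]). The majority costs an additional depth $O(\log(2d))$. The last inequality is Theorem 1.1(i). ∎

Recall that $\mathsf{NC}^1$ consists of the sequences $(f_d)$ with $D(f_d)=O(\log d)$. The class $\mathsf{TC}^0$ consists of those with threshold circuits of bounded depth and polynomial size, for which $A(f_d)=O(\log d)$. Theorems 5.1 and 1.1(ii) give the following.

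**Corollary 5.2.** *Let $f_d:\{0,1\}^d\to\{0,1\}$ be nonconstant. Then $N(f_d)\le2^{(\log d)^{O(1)}}$ if and only if $D(f_d)\le(\log d)^{O(1)}$. Moreover,*
$$(f_d)\in\mathsf{TC}^0\quad\Longrightarrow\quad N(f_d)\le d^{O(1)}\quad\Longrightarrow\quad(f_d)\in\mathsf{NC}^1.$$
*Here the bounds are for large $d$, and the constants may depend on the sequence.*

**Remark 5.3.** A target with a circuit of size $s$ is a composition of $s$ bivariate functions. The smallest circuit consistent with the data learns it from $O(s\log(s+d))$ samples. By Corollary 5.2, weight decay cannot match this within any polynomial unless $\mathsf{P/poly}=\mathsf{NC}^1$. Under the standard conjecture that these classes differ, compositional sparsity alone does not make a function learnable by weight decay from polynomially many samples.

**Remark 5.4.** Theorem 5.1(i) also holds for minimizers of $\sum_i(g(x_i)-f(x_i))^2+\lambda R_L(g)$, for every $\lambda>0$. Comparison with $g=0$ shows that the vector of fitted values has norm at most $2\sqrt N$. A minimizer has the least cost among functions with its fitted values, so the same proof applies.

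### 5.2 Approximation by Sparse Networks

The lemmas of Section 3 also extend the dimension-free approximation rate for shallow networks [2] to all the native spaces, up to logarithms and uniformly in $L$.

**Theorem 5.5.** *Let $\mathcal X$ lie in the Euclidean unit ball, let $\mu$ be a probability measure on $\mathcal X$, and suppose that $|f|_*\le1$. For $0<\varepsilon\le1/2$, there is a ReLU network of depth $O(\log(1/\varepsilon))$, with $\varepsilon^{-2}\log^{O(1)}(2/\varepsilon)$ nonzero weights, that is within $O(\varepsilon)$ of $f$ in $L^2(\mu)$.*

*Proof.* By Lemma 2.1(i), it suffices to treat the output of a sufficiently long Frobenius-normalized network. Apply Lemma 3.1 with $\Delta=2$ and $k=\lceil2\log(1/\varepsilon)\rceil$. Using binary trees for the maxima and the minimum, $\Phi$ is a network with $O(k)$ layers and $O(k2^k)$ weights.

Apply Lemma 3.2 to each of $y_1,\dots,y_k$, with column sampling, $J=\lceil\log(k/\varepsilon)\rceil$, and $M_j=n4^j$, where $n=(5kJ)^2$. Then $\kappa=1+1/k$. By Fubini's theorem, some outcome approximates the feature to within $e\varepsilon/k$ in $L^2(\mu)$. Substituting these approximations into $\Phi$ gives a total error $O(\varepsilon)$.

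Only $O(n4^{J-m})$ coordinates of $H_\ell^m$ are read by the next layer, and each of them reads $O(n4^m)$ coordinates of the previous layer. Discarding all other coordinates leaves $O(kJn^24^J)$ weights per feature. ∎

The exponent $2$ cannot be improved uniformly in $d$. Take $f(x)=d^{-1/2}\sum_ix_i$, with $\mu$ uniform on the points $\pm e_i$. A network with at most $d/2$ nonzero weights ignores at least half of the coordinates, so its error is at least $(2d)^{-1/2}$.

### 5.3 Discussion

We now compare these results with earlier descriptions of representation costs. The closest in spirit are those of Jacot [14] and Musat [15]. Jacot relates circuit size to a complexity measure for residual networks, in which the parameters are weighted by Lipschitz constants and activation sizes. Musat relates the weight norm of looped networks with constant-precision weights to Kolmogorov complexity. Our answer differs because real weights can be small. Exponentially many neurons can share one unit of cost, and a few cheap layers can then restore the scale.

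| Work | Networks | Cost | Compared with |
|---|---|---|---|
| [18, 20] | depth two | weight decay | Radon-domain total variation |
| [12, 13] | depth tending to infinity | weight decay | rank, with corrections |
| [14] | residual | weighted $\ell^1$ | circuit size |
| [15] | looped, constant precision | weight norm | Kolmogorov complexity |
| **This paper** | any depth and width | weight decay | circuit depth |

If $0<|f|_*<\infty$, then $R_L(f)=1+(2\ln|f|_*+o(1))/L$ as $L\to\infty$. Theorem 1.1(i) thus describes the first correction to the rank, a term studied in [13] with penalized biases. The path norm in Theorem 1.1(iii) is the one underlying the Banach spaces of [6, 16], up to the treatment of inputs and biases. Upper bounds for compositional targets under Frobenius-norm constraints appear in [11].

At constant depth, Vardi and Shamir [22] simulated networks by threshold circuits. Parkinson et al. [19] used cheap interpolation to prove sample-complexity lower bounds at depth two, and Theorem 5.1(i) combines their argument with Theorem 4.3.

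Several of our tools also have precedents. Golowich, Rakhlin, and Shamir [9] observed that one of the first $k$ layers of a norm-bounded network is nearly of rank one. This gives a depth reduction with error about $k^{-1/2}$. Lemma 3.1 uses all $k$ layers and has error of order $2^{-k/2}$, which is what logarithmic circuit depth requires. Single-level sampling of deep networks, by Maurey's method, appears in [3, 6, 10]. The recursion (3.4) adapts multilevel Monte Carlo [7] in the nested form used for multilevel Picard iterations [5]. Multilevel Monte Carlo is also used in [14], to bound the circuit size of a sum.

## 6 Conclusion

This paper showed that, once the depth of the network is free, the cost of weight decay is polynomially equivalent to circuit depth and is determined up to a logarithm by address length. Circuit depth also governs how many samples minimum-cost interpolation needs.

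The characterization concerns the logarithm of the quasi-norm, so it does not decide membership in an individual space $\mathcal F_L$. The learning results concern global minimizers and make no claim about gradient descent. We do not know whether the square in Theorem 1.1(i) or the logarithm in Theorem 1.1(ii) can be removed. A sequence with $D(f_d)=O(\log d)$ and $T(f_d)/\log d$ unbounded would separate $\mathsf{TC}^0$ from $\mathsf{NC}^1$.

## Appendix A. Proof of the Upper Bound in Theorem 1.1(ii)

We use the following standard fact [4]. The sum of $w$ numbers with $w$ digits, and the product and comparison of two such numbers, can be computed by threshold circuits of bounded depth with $w^{O(1)}$ wires. By comparing all pairs and counting, the same holds for the minimum, maximum, and median of $w$ such numbers.

Address lengths are subadditive when circuits are composed. If $r$ circuits with $L$ layers each are placed side by side, interleaving their labels increases the address length by at most $L\log r$.

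**Lemma A.1.** *Let $L\ge2$ and $p\ge1$ be integers, and let $g:\{0,1\}^n\to\mathbb R$ satisfy $g(0)=0$ and $|g|_L\le2^p$. Then a threshold circuit with $O(L)$ layers and address length $O(p+L\log(nLp))$ computes $g$ to within $2^{-p}$. The number of layers depends only on $L$.*

*Proof.* By the representer theorem, $2^{-p}g$ is the output of a Frobenius-normalized network of depth $L$ with widths at most $4^n$. Apply Lemma 3.2 with column sampling, $M_j=16^j$, and $J=4L+2p+\lceil\log n\rceil+3$. By Chebyshev's inequality, the error at a given input is at most $2^{-2p-2}$ with probability at least $3/4$. Hence, for some outcome, the median of $O(n)$ independent copies has this accuracy at all $2^n$ inputs. Fix such an outcome.

*Modules.* In one copy, let $U_\ell^{m,k}$ be the list of coordinates of $H_\ell^k-H_\ell^{k-1}$ that are read by $\overline W_{\ell+1}^{m,k}$. It has at most $16^{m-k}$ entries. For $\ell=0$, its entries are input bits or zeros. For $1\le\ell<L$, we compute it in two stages.

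1. For each $k'\in\{k-1,k\}$ and $1\le i\le k'$, one module reads $U_{\ell-1}^{k',i}$ and computes the required coordinates of $\overline W_\ell^{k',i}(H_{\ell-1}^i-H_{\ell-1}^{i-1})$. We assign it the *level* $m-i$.
2. One module sums these results over $i$, applies $\phi_\ell$, and subtracts the result for $k'=k-1$ from that for $k'=k$. We assign it the level $m-k$.

The output $H_L^J$ is computed in the same way, with $m=k=k'=J$ and no subtraction. A final module of level zero takes the median of the copies.

*Precision.* Put $w=nLp$. Since $\gamma_j\ge4^{-n}/2$, each row of a sampled matrix has $\ell^1$-norm at most $2\cdot4^n$. One network layer therefore multiplies the magnitudes of list entries, and their accumulated errors, by at most $4J\cdot4^n$. Offsets can be projected onto the range of the corresponding preactivations. Hence arithmetic with $w^{O(1)}$ digits keeps the total rounding error below $2^{-2p-2}$. Shifting the binary point by $p$ places gives $g$ to within $2^{-p}$.

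*Labels.* A module of level $j$ is a threshold circuit of bounded depth with $(2^jw)^{O(1)}$ wires. Pad all modules to a common depth. Each stage has $O(nJ^3)$ modules over all copies. In each layer of the circuit, label the wires in order of increasing level. A wire in a module of level $j$ then has label at most $(2^jw)^{O(1)}$.

A directed path passes through lists $U_\ell^{m_\ell,k_\ell}$ with $k_{\ell-1}\le m_{\ell-1}\le k_\ell$. Thus $\sum_\ell(m_\ell-k_\ell)\le J$ and $\sum_\ell(k_\ell-k_{\ell-1})\le J$. The modules on the path have levels $m_\ell-k_{\ell-1}$ and $m_\ell-k_\ell$, and these sum to $O(J)$. Its address therefore has length $O(J+L\log w)$, as claimed. ∎

Applied directly to $f$, this lemma would lose a factor of $\log d$ per layer. To avoid that, we cut the network into blocks of doubling length and summarize longer blocks by fewer features per layer.

*Proof that $A(f)\lesssim T(f)\log T(f)$.* Let $b=\lfloor\log|f|_*\rfloor+1$. By Lemma 2.1, $b\le T(f)$ and $\sqrt d\le2^b$. By the representer theorem and homogeneity,
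$$f(x)-f(0)=4^bg(2^{-b}x)$$
for a Frobenius-normalized network $g$. Its inputs form the set $\Omega=2^{-b}\{0,1\}^d$, which lies in the unit ball and has diameter at most one. Choose a power of two $p\asymp b$ such that $11p^22^{-p}<4^{-b}/4$. Lengthen $g$ so that its depth is at least $4p$.

*Features.* For $0\le j\le j_*=\log(2p)$, let
$$I_j=\{2^j,\dots,2^{j+1}-1\},\qquad r_j=2^{2p/2^j}\ge2.$$
For $\ell\in I_j$, let the columns of $V_\ell$ be the leading $r_j-1$ right singular vectors of $W_\ell$, or all of them if there are fewer. Since $\|W_\ell\|_F\le1$, the matrix $E_\ell=W_\ell(I-V_\ell V_\ell^{\mathsf T})$ has operator norm at most $r_j^{-1/2}$. Define the features
$$Y_j=(V_\ell^{\mathsf T}h_{\ell-1})_{\ell\in I_j}.$$
We measure such a list by the largest Euclidean norm of its members.

Given an estimate $Y=(y_\ell)_{\ell\in I_j}$ of $Y_j$, define
$$\widetilde h_{2^j-1}=0,\qquad\widetilde h_\ell=\phi_\ell(E_\ell\widetilde h_{\ell-1}+W_\ell V_\ell y_\ell),\quad\ell\in I_j.\tag{A.1}$$
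The true activations satisfy the same recursion, with the true features and an initial vector of norm at most one. If $Y$ has error $\epsilon$, then the error at the end of the block is at most
$$r_j^{-2^j/2}+\frac{\epsilon}{1-2^{-1/2}}\le2^{-p}+4\epsilon.$$
For $j<j_*$, continuing with the original layers gives an estimate $G_j(Y)$ of $Y_{j+1}$ with the same error bound.

*Circuits for the blocks.* Encode each coordinate of $Y$ as a number in $[-2,2)$ with $2p+1$ digits after the binary point. This takes $n_j=O(p2^jr_j)$ bits. Decoding is linear, with operator norm less than $3$.

As a function of these bits, each coordinate of $G_j$ vanishes at $0$ and is a network of depth at most $L_j=3\cdot2^j$. Indeed, the network runs (A.1) while copying the bits from layer to layer, and then runs the original layers. Each of its weight matrices has squared Frobenius norm at most $n_j+10$. The choice of $r_j$ gives
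$$L_j\log(n_j+10)\lesssim p+2^j\log p.$$
Apply Lemma A.1 to each coordinate, with a precision parameter of this order, and place the at most $2^{j+1}r_{j+1}$ circuits side by side. The result has address length $O(p+2^j\log p)$. After truncation to the encoding above, it computes each coordinate of $G_j$ to within $2^{-2p}$. Since $r_{j+1}\le4^p$, it computes the list to within $2^{-p}$.

The initial list $Y_0$ is linear in the input. A circuit of bounded depth with $2^{O(p)}$ wires computes it to within $2^{-p}$. Composing all these circuits gives estimates of the $Y_j$ whose errors satisfy $\epsilon_0\le2^{-p}$ and $\epsilon_{j+1}\le4\epsilon_j+2^{1-p}$. Hence
$$\epsilon_j\le2\cdot4^j2^{-p}\le8p^22^{-p}<1.$$
In particular, all estimates stay within the range of the encoding.

*The last block.* We have $r_{j_*}=2$. Thus $Y_{j_*}$ consists of the features of Lemma 3.1 for the part of $g$ that starts at layer $2p$, with $k=2p$ and input set $h_{2p-1}(\Omega)$. That lemma gives $|\Phi(Y_{j_*})-g|\le2\cdot2^{-p}$. The function $\Phi$ is a minimum of at most $4^p$ terms, so a circuit of bounded depth with $2^{O(p)}$ wires evaluates it to within $2^{-p}$. We obtain $g$ with error at most $(8p^2+3)2^{-p}<4^{-b}/4$, and one comparison recovers $f$. Altogether,
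$$A(f)\lesssim p+\sum_{j<j_*}(p+2^j\log p)\lesssim p\log p\lesssim T(f)\log T(f),$$
where the last step uses $p\lesssim T(f)$ and $T(f)\ge2$. ∎
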